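\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cmtip,all]{xy}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\red}{\mathrm{red}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title[Gersten injectivity for singular schemes]{A short proof of Gersten injectivity for singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna and Morrow conjectured that the relative $K$-theory of a Noetherian local $\Q$-algebra is detected by a resolution of singularities together with the thickenings of its centre. For quasi-excellent rings they proved this in degree two, and in higher degrees when the reduced exceptional fibre is regular. We give a simpler proof of their theorem. It works in every degree $n\ge0$, with no condition on the fibre.
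\end{abstract}

\maketitle

\section{Introduction}

The $K$-groups of a regular local ring containing a field embed into those of its fraction field; this is the injectivity part of Gersten's conjecture. Krishna and Morrow \cite{KM} proposed that a form of this injectivity survives for singular rings, provided that one also remembers the infinitesimal neighbourhoods of the singular locus. In this note we simplify the proof of their main theorem, and in doing so remove its restrictions on the degree and on the exceptional fibre.

Their model result \cite[Thm.~1.1]{KM} concerns cones.

\begin{thm}\label{thm:cone}
Let $(A,\fm)$ be the local ring at the vertex of the affine cone over a smooth projective variety $Y\subseteq\mathbb P^N_k$, where $k$ is a field of characteristic zero. For each $n\ge0$ and all $r\gg0$, the map
\[K_n(A)\To K_n(A/\fm^r)\oplus K_n(\Spec A\setminus\{\fm\})\]
is injective.
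\end{thm}

The general statement involves a Noetherian local $\Q$-algebra $A$, an ideal $I\subseteq A$, and a \emph{resolution square}
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@C1.2pc{Y\ar[r]\ar[d]&X\ar[d]\\ \Spec A/I\ar[r]&\Spec A.}}
\end{equation}
This means that the square is Cartesian, that $X$ is regular, and that $X\to\Spec A$ is proper and is an isomorphism over the complement of $V(I)$. Krishna and Morrow conjectured \cite[Conj.~1.2]{KM} that the map \eqref{eq:inj} below is injective for every such square. We prove the following.

\begin{thm}\label{thm:main}
Given a resolution square \eqref{eq:square}, suppose that $A$ is quasi-excellent or that $Y_\red$ is regular. Then for every $n\ge0$ the map
\begin{equation}\label{eq:inj}
K_n(A,I)\To K_n(A/I^r,I/I^r)\oplus K_n(X,Y_\red)
\end{equation}
is injective for $r\gg0$. For every $n\ge1$, the sequence of pro abelian groups
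\[0\to K_n(A,I)\to\{K_n(A/I^r,I/I^r)\}_r\oplus K_n(X,Y_\red)\to\{K_n(rY,Y_\red)\}_r\to0\]
is exact.
\end{thm}

The main theorem of \cite{KM} (Theorems 1.3 and 4.3 there) is the case in which $A$ is quasi-excellent and either $n=2$, or $n\ge2$ and $Y_\red$ is regular. Injectivity for $n=0,1$ is also noted there. The one-dimensional case goes back to Krishna \cite{Kr} and Morrow \cite{M1}. The bound $n\ge0$ cannot be lowered; see Remark~\ref{rem:neg}.

We keep the guiding idea of \cite{KM}: by pro cdh descent, the obstruction is a boundary map from a group of high Adams weight to a group of low Adams weight. In our argument this becomes the statement that the single operation $\gamma^{n+1}$ is invertible on the source and zero on the target. There are three simplifications.
\begin{enumerate}
\item Doubling $A$ along $I$ replaces the relative group by a summand of the $K$-group of a local ring, where Soul\'e's theorem applies directly. This removes Milnor $K$-theory, the Nesterenko--Suslin theorem, and all arguments modulo bounded torsion.
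\item The cyclic homology of the thickenings of a regular subscheme is read off from the associated graded ring. This replaces the pro Hochschild--Kostant--Rosenberg theorem, the relative form of N\'eron--Popescu desingularization, and the comparison of de Rham complexes.
\item A normal crossing divisor is glued from its regular strata, so it needs no calculation of its own. This replaces the analysis of cotangent complexes in \cite[\S3]{KM}, which was the source of the restriction $n=2$.
\end{enumerate}
No result of \cite{KM} is used in the proofs.

\subsection{Notation and conventions}
Rings are commutative and schemes are Noetherian and separated. We write $K$ for non-connective $K$-theory, and $K(X,Z)=\hofib(K(X)\to K(Z))$. Hochschild and cyclic homology, and unadorned tensor products, are taken over $\Q$.

If $Z\subseteq X$ is a closed subscheme with ideal $\mathcal I$, then $rZ$ is defined by $\mathcal I^r$. Up to isomorphism of ind-schemes, the system $(rZ)_r$ depends only on the support of $Z$. Unions and intersections are scheme-theoretic. We work in the abelian category of pro abelian groups, in which a tower $\{G_r\}_r$ is zero when each $G_r$ receives the zero map from some $G_s$, $s\ge r$.

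Theorem~\ref{thm:main} is trivial if $I=A$, so we assume that $I$ is a proper ideal.

\section{The ingredients and an injectivity assertion}

\subsection{Quoted results}\label{sec:quoted}
Besides the Zariski Mayer--Vietoris, localisation and homotopy invariance theorems for $K$-theory \cite{TT,Kbook}, we use the following results.

\medskip\noindent
\textbf{(A) Pro cdh descent} \cite[Thm.~A]{KST}. Let $W'\to W$ be a proper morphism which is an isomorphism over the complement of a closed subscheme $Z\subseteq W$, and put $Z'=Z\times_WW'$. Then
\[\{K_m(W,rZ)\}_r\To\{K_m(W',rZ')\}_r\]
is an isomorphism for all $m\in\Z$. For quasi-excellent $\Q$-schemes of finite dimension this is due to Morrow \cite{M2}.

\medskip\noindent
\textbf{(B) Operations} \cite{Gr}; see also \cite{So,Le,CHW}. The $\lambda$-operations are induced by natural pointed self-maps $\lambda^i$, $i\ge1$, of the spaces $\Omega^\infty K(W)$. We need this only when $W$ is affine or is a subscheme of a regular scheme, so that $W$ has an ample family of line bundles.

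Since $\Omega^\infty$ preserves homotopy limits, the $\lambda^i$ act additively on the groups $\pi_m$, $m\ge1$, of any finite homotopy limit of spectra $K(W)$, and in particular on relative $K$-groups. They commute with the maps induced by maps of diagrams, and with boundary maps. The same is therefore true of
\[\gamma^{n+1}=\sum_{a=0}^n\binom na\lambda^{a+1}.\]

\medskip\noindent
\textbf{(C) Soul\'e's vanishing theorem} \cite[Th\'eor\`eme~1]{So}. If $D$ is a local ring and $n\ge1$, then $\gamma^{n+1}=0$ on $K_n(D)$. This is the stable rank one case of the vanishing of $\gamma^k$ on $K_n(D)$ for $k\ge n+\mathrm{sr}(D)$. For $n=1$ it says only that $\lambda^2$ inverts units.

\medskip\noindent
\textbf{(D) The Goodwillie--Cathelineau theorem} \cite{G2,Ca}; see also \cite[\S6 and appendices]{CHW}. If $N$ is a nilpotent ideal of a $\Q$-algebra $R$ and $m\ge1$, then $K_m(R,N)$ is a $\Q$-vector space \cite{W1}, and there is a natural isomorphism
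\[K_m(R,N)\cong HC_{m-1}(R,N)=\bigoplus_{j=0}^{m-1}HC^{(j)}_{m-1}(R,N).\]
The operation $\lambda^i$ acts on the $j$th summand as multiplication by $(-1)^{i-1}i^j$.

\medskip\noindent
\textbf{(E) Cyclic homology} \cite[\S\S4.1, 4.5, 4.6]{Lo}. Connes' operator $B$ maps $HC_q^{(j)}$ to $HH_{q+1}^{(j+1)}$. If $G=\bigoplus_{w\ge0}G_w$ is a graded $\Q$-algebra, then $B\colon HC_q(G)\to HH_{q+1}(G)$ is injective in each positive degree $w$, by a theorem of Goodwillie \cite{G1}. If $G$ is a regular Noetherian $\Q$-algebra, then $HH_q^{(j)}(G)=0$ for $j\ne q$. This is the Hochschild--Kostant--Rosenberg theorem, extended from smooth algebras by Popescu's theorem \cite{Po}.

\medskip\noindent
\textbf{(F) Principalization} \cite[Thm.~1.1.11]{Te}. Let $X$ be a connected, regular, quasi-excellent $\Q$-scheme and $Y\subsetneq X$ a closed subscheme. There is a proper morphism $X'\to X$, an isomorphism over $X\setminus Y$, such that $X'$ is regular and $(Y\times_XX')_\red$ is a strict normal crossing divisor.

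\subsection{The assertion to be proved}
For a resolution square \eqref{eq:square}, consider the statement
\begin{itemize}
\item[$(*)_n$] the map of pro abelian groups $\{K_n(A,I^r)\}_r\to K_n(X,Y_\red)$ is a monomorphism.
\end{itemize}

\begin{lem}\label{lem:reduction}
If $(*)_n$ holds, then \eqref{eq:inj} is injective for $r\gg0$. If $(*)_{n-1}$ holds as well, then the sequence in Theorem~\ref{thm:main} is exact.
\end{lem}

\begin{proof}
An element in the kernel of \eqref{eq:inj} lifts to $K_n(A,I^r)$, and the lift lies in the kernel of $K_n(A,I^r)\to K_n(X,Y_\red)$. By $(*)_n$, this kernel maps to zero in $K_n(A,I)$ for $r\gg0$. This proves the first claim.

Next, compare the fibre sequences
\begin{gather*}
K(A,I^r)\To K(A,I)\To K(A/I^r,I/I^r),\\
K(X,rY)\To K(X,Y_\red)\To K(rY,Y_\red).
\end{gather*}
By (A) their first terms have the same pro homotopy groups. Hence the three terms in Theorem~\ref{thm:main} belong to a long exact Mayer--Vietoris sequence. The first claim, in degrees $n$ and $n-1$, shows that the adjacent boundary maps vanish.
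\end{proof}

\section{Vanishing results for infinitesimal thickenings}

The following lemma is the only homological calculation that we need. The filtration in its proof is the one Goodwillie used to prove nil-invariance of periodic cyclic homology \cite{G1}. Morrow \cite{M1} used filtration arguments to a similar end for the rings $k[t]/(t^r)$. Compare also \cite[Prop.~3.3]{KM}.

\begin{lem}\label{lem:HC}
Let $R$ be a regular Noetherian $\Q$-algebra, and $J$ an ideal such that $R/J$ is regular. Then $\{HC_q^{(j)}(R/J^r,J/J^r)\}_r=0$ for $j\ne q$.
\end{lem}

\begin{proof}
Let $R^\natural$ be the cyclic module with $R^\natural_p=R^{\otimes(p+1)}$, and filter it by
\[F^w_p=\sum_{a_0+\dots+a_p=w}J^{a_0}\otimes\dots\otimes J^{a_p}.\]
Multiplying or permuting tensor factors preserves this filtration. The Hodge decomposition is therefore defined on the cyclic homology of its subquotients, compatibly with long exact sequences \cite[\S6.4]{Lo}. As we are tensoring over a field, $F^w/F^{w+1}$ is the degree $w$ part of $G^\natural$, where $G=\bigoplus_wJ^w/J^{w+1}$.

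The ring $G$ is locally a polynomial ring over $R/J$, so it is regular. Let $j\ne q$. For $w\ge1$, (E) gives
\[HC_q^{(j)}(F^w/F^{w+1})\hookrightarrow HH^{(j+1)}_{q+1}(G)=0.\]
By induction, $HC_q^{(j)}(F^1/F^s)=0$ for all $s\ge1$.

Now put $N_r=\ker(R^\natural\to(R/J^r)^\natural)$, so that $HC_q(R/J^r,J/J^r)=HC_q(F^1/N_r)$. If $s\ge(q+2)r$, then
\[N_s\subseteq F^s\subseteq N_r\quad\text{in simplicial degrees }p\le q+1,\]
because one of any $p+1$ exponents with sum $s$ is at least $r$. Only these degrees enter into $HC_q$. Thus the transition map from level $s$ to level $r$ factors, on $HC_q^{(j)}$, through $HC_q^{(j)}(F^1/F^s)=0$.
\end{proof}

To pass from regular subschemes to their unions we use a formal consequence of pro descent. Given closed subschemes $Z_1,\dots,Z_c$ of $X$, write $Z_S=\bigcap_{i\in S}Z_i$. Here and below, $S$ runs over the non-empty subsets of $\{1,\dots,c\}$.

\begin{lem}\label{lem:cover}
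If $Z=Z_1\cup\dots\cup Z_c$, then the maps $K(rZ)\to\holim_SK(rZ_S)$ induce isomorphisms on pro homotopy groups.
\end{lem}

\begin{proof}
Suppose that $c=2$. For fixed $r$, the closed immersion $rZ_2\to rZ$ is an isomorphism away from $Z_1$. By (A), the kernel and cokernel of
\[K_m(rZ,\,rZ\cap sZ_1)\To K_m(rZ_2,\,rZ_2\cap sZ_1)\]
are pro zero in $s$. They are then pro zero as systems indexed by $(r,s)$, and hence along the cofinal diagonal $s=r$. So $\{K_m(rZ,rZ_1)\}_r\cong\{K_m(rZ_2,rZ_1\cap rZ_2)\}_r$. This proves the claim, since
\[r(Z_1\cap Z_2)\subseteq rZ_1\cap rZ_2\subseteq 2r(Z_1\cap Z_2).\]

For $c>2$, the homotopy limit is the homotopy pullback of
\[\holim_{S\not\ni c}K(rZ_S)\To\holim_{S\not\ni c}K(r(Z_S\cap Z_c))\longleftarrow K(rZ_c).\]
Put $Z'=Z_1\cup\dots\cup Z_{c-1}$. By induction, the first two terms have the same pro homotopy groups as $K(rZ')$ and $K(r(Z'\cap Z_c))$. Now apply the case $c=2$ to $Z'$ and $Z_c$.
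\end{proof}

\begin{prop}\label{prop:invertible}
Let $X$ be a regular $\Q$-scheme, and $Z=Z_1\cup\dots\cup Z_c$ a union of closed subschemes such that every $Z_S$ is regular or empty. Put
\[L=\holim_SK(Z_S),\qquad E_r=\hofib(K(rZ)\to L).\]
Then $\gamma^{n+1}$ is an automorphism of $\{\pi_mE_r\}_r$ whenever $m>n\ge1$.
\end{prop}

\begin{proof}
Fix $n$, and call a tower \emph{good} if $\gamma^{n+1}$ is an automorphism of its pro homotopy groups in all degrees $m>n$. A homotopy pullback of good towers, along maps compatible with the operations, is good. This follows from the five lemma, which involves only the degrees $m$ and $m+1$.

By Lemma~\ref{lem:cover}, the maps $E_r\to\holim_SK(rZ_S,Z_S)$ induce isomorphisms on pro homotopy groups. The target is an iterated homotopy pullback. So it suffices to show that $\{K(rZ,Z)\}_r$ is good when $Z$ is regular. By Zariski Mayer--Vietoris and induction on the size of an affine cover of the separated scheme $X$, we may also assume that $X=\Spec R$ and $Z=\Spec R/J$.

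In this case (D) and Lemma~\ref{lem:HC} give
\[\{K_m(rZ,Z)\}_r\cong\{HC_{m-1}^{(m-1)}(R/J^r,J/J^r)\}_r,\]
and $\gamma^{n+1}$ acts on these $\Q$-vector spaces as multiplication by
\[\sum_{a=0}^n(-1)^a\binom na(a+1)^{m-1}.\]
Up to sign, this is the $n$th forward difference of $x^{m-1}$ at $x=1$. By the mean value theorem, that difference is the value of the $n$th derivative of $x^{m-1}$ at some point of $[1,n+1]$. It is therefore non-zero when $m>n$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}
We first show that the operation in Proposition~\ref{prop:invertible} vanishes on the local side. The proof uses the double ring, familiar from Milnor's treatment of relative $K$-groups \cite[\S\S4, 6]{Mi}.

\begin{lem}\label{lem:zero}
Let $I$ be a proper ideal of a Noetherian local ring $A$, and let $n\ge1$. Then $\gamma^{n+1}$ is the zero endomorphism of $\{K_n(A,I^r)\}_r$.
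\end{lem}

\begin{proof}
It suffices to show that $\gamma^{n+1}$ kills the image of $K_n(A,I^s)\to K_n(A,I)$ for some $s$, since this can then be applied to each power of $I$.

Put $D=A\times_{A/I}A$ and $J=0\times I$. The ring $D$ is local, and it is Noetherian because it is finite over $A$. The first projection $D\to A$ has kernel $J$ and is split by the diagonal. Hence $K_n(D,J)\subseteq K_n(D)$, and $\gamma^{n+1}$ kills $K_n(D,J)$ by (C).

The second projection $D\to A$ is surjective, carries $J$ onto $I$, and has kernel $I\times0$, which is annihilated by $J$. So it defines a closed immersion $\Spec A\to\Spec D$ which is an isomorphism away from $V(J)$. By (A), it induces an isomorphism $\{K_n(D,J^s)\}_s\cong\{K_n(A,I^s)\}_s$. For $s\gg0$, the image of $K_n(A,I^s)$ in $K_n(A,I)$ is therefore contained in the image of $K_n(D,J)$.
\end{proof}

In view of Lemma~\ref{lem:reduction}, the next result completes the proof of Theorem~\ref{thm:main}.

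\begin{thm}\label{thm:mono}
If $A$ is quasi-excellent or $Y_\red$ is regular, then $(*)_n$ holds for all $n\ge0$.
\end{thm}

\begin{proof}
As $A$ is local, $K_0(A,I^r)=0$. So we may assume that $n\ge1$.

Suppose first that $Z=Y_\red$ is a union of closed subschemes $Z_1,\dots,Z_c$ such that every $Z_S$ is regular or empty. This includes the case that $Y_\red$ is regular, with $c=1$. Define $L$ and $E_r$ as in Proposition~\ref{prop:invertible}, and put $T=\hofib(K(X)\to L)$. The composite $K(X)\to K(rZ)\to L$ gives a fibre sequence $K(X,rZ)\to T\to E_r$, and hence an exact sequence
\[\{\pi_{n+1}E_r\}_r\xrightarrow{\ \partial\ }\{K_n(X,rZ)\}_r\To\pi_nT.\]
By (A), the middle term is $\{K_n(A,I^r)\}_r$. The operation $\gamma^{n+1}$ commutes with $\partial$. It is invertible on the source of $\partial$ by Proposition~\ref{prop:invertible}, and zero on the target by Lemma~\ref{lem:zero}. Hence $\partial=0$, and the second arrow is a monomorphism. That arrow factors through $K_n(X,Z)$, which proves $(*)_n$.

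Now let $A$ be quasi-excellent and $Y$ arbitrary. Apply (F) to each connected component of $X$ which is not contained in $Y$, and leave the other components unchanged. This gives a resolution square for $(A,I)$ with upper row $Y'\to X'$, mapping to the given one. The scheme $Y'_\red$ is the disjoint union of a strict normal crossing divisor and some components of $X'$, so the previous paragraph applies to it. Thus the composite
\[\{K_n(A,I^r)\}_r\To K_n(X,Y_\red)\To K_n(X',Y'_\red)\]
is a monomorphism, and so is its first arrow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cone}}
This deduction follows \cite[\S4.2]{KM}, and is included for completeness. The blow-up of the cone at its vertex is a line bundle $V\to Y$, whose zero section $\sigma$ is the exceptional fibre. Its base change $X$ to $\Spec A$ gives a resolution square for $(A,\fm)$. The inclusion $Y\to X$ has the retraction $X\to V\to Y$, so $K_n(X,Y)\to K_n(X)$ is injective.

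By Theorem~\ref{thm:mono}, for $r\gg0$ the kernel of $K_n(A,\fm^r)\to K_n(X,Y)$ maps to zero in $K_n(A,\fm)$. Fix such an $r$. Suppose that $\alpha\in K_n(A)$ vanishes both in $K_n(A/\fm^r)$ and on $\Spec A\setminus\{\fm\}=X\setminus Y$, and let $\alpha_X$ be its image in $K_n(X)$.

By localisation, $\alpha_X$ is the pushforward of some $\beta\in K_n(Y)$. It is therefore the restriction to $X$ of $\sigma_*\beta\in K_n(V)$. We have $\sigma^*\sigma_*\beta=\alpha_X|_Y=0$, because $Y\to\Spec A$ factors through the closed point. Since $\sigma^*$ is an isomorphism by homotopy invariance, $\sigma_*\beta=0$, and so $\alpha_X=0$.

Finally, lift $\alpha$ to $K_n(A,\fm^r)$. The lift vanishes in $K_n(X,Y)\subseteq K_n(X)$, so $\alpha=0$ by the choice of $r$.\qed

\begin{remk}\label{rem:neg}
The conjecture in \cite{KM} is stated for all $n\in\Z$, but \eqref{eq:inj} need not be injective when $n=-1$. In the situation above, let $Y$ be a smooth plane quartic and $I=\fm$. The target of \eqref{eq:inj} is then zero, since Artinian rings and regular schemes have no negative $K$-groups and $Y\to X$ has a retraction. The source is $K_{-1}(A)$, which also equals $K_{-1}(A,\fm^r)$ for every $r$.

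This group is known to be non-zero (cf.\ \cite{W2}), and we recall why. If it vanished, then (A) would make $K_0(X)\to\{K_0(rY)\}_r$ surjective. Every class in $K_0(X)$ extends to $V$, and so is pulled back from $Y$. But $H^1(Y,\mathcal O(1))\ne0$ provides a non-trivial line bundle on $2Y$ which is trivial on $Y$. It extends to every $rY$ because $Y$ is a curve, and taking determinants shows that its class is not pulled back from $Y$.
\end{remk}

\end{document}
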